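\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\ff}{{\mathsf f}}
\newcommand{\Si}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bn}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
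\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of well-posedness for the An--Anderson initial boundary value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of An and Anderson on the initial boundary value problem
for the vacuum Einstein equations. The metric is found directly in its associated gauge, and
Cramer's rule reduces the boundary conditions to Dirichlet and Sommerfeld conditions for the
scalar wave equation. The proof applies at any corner angle, and shows that the admissible
mean curvature conditions depend on that angle. This corrects the range of coefficients in the
original statement: outside the range obtained here, borderline cases apart, there are smooth
compatible data with no solution.
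\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact $3$-manifold with non-empty boundary $\Si$. Put $M=[0,1)\times S$ and
$\cC=[0,1)\times\Si$, let $t$ be the first coordinate, and identify $S$ with $\{t=0\}$.
We consider Lorentz metrics $g$, defined near $S$, for which $S$ is spacelike and $\cC$ is
timelike. The initial boundary value problem (IBVP) asks for such a metric with $\Ric_g=0$
and with given data on $S$ and $\cC$.

\subsection{Well-posed IBVP}
Without a boundary the problem was solved by Choquet-Bruhat \cite{CB}. Well-posed boundary
conditions were found by Friedrich--Nagy \cite{FN} and, in harmonic gauge, by
Kreiss--Reula--Sarbach--Winicour \cite{KRSW}. An and Anderson \cite{AA} obtained a problem
whose solutions are unique up to isometry by reading off the boundary data through a wave map
determined by the metric. We first recall their formulation.

The target $M_0=[0,\infty)\times S$ has time coordinate $t_0$, initial surface $S_0$, boundary
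$\cC_0$ and corner $\Si_0$. It carries a fixed Riemannian metric $g_R$ for which
$S_0\perp\cC_0$. Let $T_{g_R}$ be the future unit normal of $S_0$, and let $[\,\cdot\,]^T$ be
the $g_R$-orthogonal projection onto $T\cC_0$. To each Riemannian metric $\gamma$ on $S$ is
assigned a diffeomorphism $E_\gamma$ from a collar of $\Si$ onto a collar of $\Si_0$ in $S_0$.
It depends continuously on $\gamma$, takes the inward unit normal $n$ of $\Si$ to that of
$\Si_0$, and satisfies $E_{\psi^*\gamma}=E_\gamma\circ\psi$ for $\psi$ in a group
$\mathrm{Diff}'(S)$. Nothing else about this assignment will be used.

Given $g$, let $\nu_g$ be the outward unit normal of $\cC$. Let $N_g$ be the future unit normal
of $\Si$ in $\cC$, extended to a collar in $S$ by parallel transport along the normal geodesics
of $\Si\subset S$, whose unit tangent we also call $n$.

\begin{Definition}
Let $\Theta$ be a vector field on $\cC_0$. An \emph{associated gauge} for $g$ is a wave map
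$\varphi_g$ from a neighborhood of $\Si$ in $(M,g)$ to $(M_0,g_R)$, taking $\cC$ into $\cC_0$,
with
\[
\varphi_g=E_{g_S},\quad (\varphi_g)_*N_g=T_{g_R}\ \text{ on }S,\qquad
[(\varphi_g)_*(T^c_g+\nu_g)]^T=\Theta\ \text{ on }\cC .
\]
Here $T_g^c$ is the future unit normal in $\cC$ to the level sets of $t_0\circ\varphi_g$.
\end{Definition}

For a metric $g$ on $M_0$ or $M$, let $S_t$ and $\Si_t=\p S_t$ be the time slices, and let
$[g^\intercal]$ be the conformal class induced on the surfaces $\Si_t$. Second fundamental
forms $K$ are taken along the future or outward normal. For constants $\alpha,\beta$ put
\[
H_g=\alpha\,\tr_{\Si_t}K_{g|S_t}-(\alpha+\beta+1)\,\tr_{\cC}K_{g|\cC}
+(\alpha+1)\,\tr_{\Si_t}K_{g|\cC}.
\]
The IBVP is
\be\label{ibvp}
\begin{gathered}
\Ric_g=0,\qquad g_S=\gamma,\quad K_{g|S}=\kappa\ \text{ on }S,\\
[((\varphi_g^{-1})^*g)^\intercal]=[\sigma],\quad H_{(\varphi_g^{-1})^*g}=H\ \text{ on }\cC_0 .
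\end{gathered}
\ee
The data are always smooth, and $(\gamma,\kappa)$ satisfies the vacuum constraint equations.
The compatibility conditions at the corner are written out in \S\ref{red}. One of them is
$\Theta=\ell\,T_{g_R}$ on $\Si_0$, where $0<\ell<2$. The function $\ell$ prescribes the
hyperbolic angle $\theta$ between $S$ and $\cC$, and $\ell=1$ is the orthogonal case. Set
\be\label{q}
\begin{gathered}
v=\tanh\theta=1-\ell,\qquad m=1+\alpha-\alpha e^{-\theta},\\
q_0=(2-\ell)m,\qquad q_1=2\ell(1+\alpha+\alpha\sinh\theta),\qquad q_2=2\beta-\ell m .
\end{gathered}
\ee

\begin{Theorem}[Well-posed IBVP]\label{main}
Let $\Theta$, $(\gamma,\kappa)$, $([\sigma],H)$ be compatible data such that
\be\label{pos}
q_0,\ q_1,\ q_2>0\quad\text{on }\Si_0 .
\ee
Then \eqref{ibvp} has a smooth solution $g$ on $\cT=[0,\tau)\times S$ for some $\tau>0$.
Its associated gauge is unique near $\Si$, and $\cT$ is the domain of dependence of
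$S\cup(\cC\cap\cT)$. Every other solution is isometric to $g$ near $S$.

If a sequence of compatible data converges in $C^\infty$ to the given data, then the
corresponding solutions are eventually defined on a fixed $\cT$ and, up to isometry, converge
there to $g$ in $C^\infty$.
\end{Theorem}

This is \cite[Theorem 3]{AA}, except for the range of the coefficients. There the theorem is
stated for
\be\label{range}
\alpha\ge-1,\qquad \beta\ge\tfrac12,\qquad(\alpha+1)^2\ge2\beta-1,\qquad 0<\ell<1/\sqrt2,
\ee
while the estimates are derived at $\ell=1$. At $\ell=1$, condition \eqref{pos} reads
$\alpha>-1$, $\beta>\frac12$. For $\alpha=0$ it reads $2\beta>\ell$, which covers all of
\eqref{range}, and covers every angle if $\beta\ge1$. In general, however, the boundary operator
changes with the angle, and the statement is false on part of the range \eqref{range}.

\begin{Theorem}[Non-existence]\label{non}
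Let $\alpha,\beta,\ell$ be constants satisfying \eqref{range}, with $q_1<0$ or $q_2<0$.
Then there are smooth compatible data on $S=[-1,0]\times\mathbb T^2$, with this value of $\ell$,
for which \eqref{ibvp} has no smooth solution in any neighborhood of $S$.
\end{Theorem}

An example is $\alpha=10$, $\beta=1$, $\ell=2/5$, where $q_2=-2/5$. Since $q_0>0$ throughout
\eqref{range}, the two theorems either prove or refute the statement of \cite{AA} for every
$(\alpha,\beta,\ell)$ in that range, except on the borderline $\min(q_1,q_2)=0$. We do not decide
the borderline. If $\alpha<0$, then $q_1<0$ for small $\ell$. So, for the assertion that a fixed
pair $(\alpha,\beta)$ works for all data, only the curve $2\beta=\sup_\ell\ell m$ is left open.

\subsection{Geometric uniqueness}
The proof also gives \cite[Theorem 5]{AA}.

\begin{Theorem}[Geometric uniqueness]\label{geom}
Assume \eqref{pos}. Let $g_1,g_2$ solve \eqref{ibvp} with the same $\Theta$ and the same
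$([\sigma],H)$ near $\Si_0$, and suppose $(\gamma_1,\kappa_1)=\psi^*(\gamma_2,\kappa_2)$ with
$\psi\in\mathrm{Diff}'(S)$. Then $g_1=\Psi^*g_2$ for a diffeomorphism $\Psi$ between
neighborhoods of $S$, with $\Psi|_S=\psi$ and $\Psi=\varphi_{g_2}^{-1}\circ\varphi_{g_1}$ near
$\Si$.
\end{Theorem}

\subsection{Further remarks}
The proof in \cite{AA}, the only one we know of, solves an expanded system for a metric and a
wave map in local harmonic charts. It estimates the components one after another, with the help
of the Hamiltonian constraint, and invokes the general theory of hyperbolic boundary problems
\cite{BS}. The local solutions are then glued to each other and to an interior Cauchy development.

Three observations replace these steps. First, the associated gauge can be prescribed in advance,
which leaves one system for $g$ on all of $M$. Second, the determinant of its boundary symbol is a
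product of Sommerfeld symbols, so by Cramer's rule all components satisfy one scalar boundary
condition. Third, a boost deforms the boundary conditions into uncoupled ones, which gives
existence by the method of continuity. The only existence theorems quoted are those for the scalar
wave equation with Dirichlet or Sommerfeld data, and for the local Cauchy problem for wave maps.

Several ingredients are borrowed. The gauge defined by a background metric is standard
\cite{HE}, and is used with boundaries in \cite{KRSW,AA1}. The multiplier in Lemma~\ref{scalar}
is that of \cite{KRSW}. The quadratic factor in Proposition~\ref{symbol} appears for $\theta=0$ in
\cite[\S3]{AA}, and $H_g$ with $(\alpha,\beta)=(0,1)$ goes back to Kreiss--Winicour \cite{KW}.
Products of Sommerfeld operators were studied by Higdon \cite{Hi}, and higher order boundary
conditions were treated by energy methods by Ha-Duong--Joly \cite{HJ}. Elimination by the adjugate
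matrix is familiar from elliptic systems \cite{ADN}. Theorem~\ref{wp} is of the type given by
Kreiss's theory \cite{K,BS}, which we do not use. Theorem~\ref{non} is in the spirit of the
Lax--Mizohata theorem and its nonlinear versions \cite{Me}. For other boundary data, where
derivatives are lost, see \cite{AA1,SAL}. Maximal developments are not discussed here.

In \S2 we set up the gauged system and compute its boundary symbol. The linear problem is solved
in \S3 and the nonlinear one in \S4. Theorems \ref{main} and \ref{geom} are deduced in \S5.
The Appendix proves Theorem~\ref{non} and is not needed for the other results.

\section{The system in the associated gauge}

\subsection{Reduction to wave equations}\label{red}
The map $\Phi(t,x)=(t,E_\gamma(x))$ identifies collars of $\cC$ and $\cC_0$ and preserves time.
We look for the solution with $\varphi_g=\Phi$. Transfer $\Theta$, $[\sigma]$, $H$ and
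$[\,\cdot\,]^T$ to $\cC$ by $\Phi$. Choose a Riemannian metric $\hat g$ on $M$ equal to
$\Phi^*g_R$ near $\cC$, and let $\hat T$ be the future $\hat g$-unit normal of $S$. Let
\[
V_g^c=g^{ab}(\hat\Gamma^c_{ab}-\Gamma^c_{ab})
\]
be the tension field of the identity map $(M,g)\to(M,\hat g)$.

Along $\cC$ put $e_0=T_g^c$ and $e_1=\nu_g$, and complete these to an orthonormal frame by
vectors $e_A$, $A=2,3$, tangent to $\Si_t$. Let $T_g$ be the future unit normal of $S_t$.
At the corner, the angle $\theta$ of $g$ is defined by
\be\label{angle}
T_g=\cosh\theta\,e_0+\sinh\theta\,e_1,\qquad -n=\sinh\theta\,e_0+\cosh\theta\,e_1 .
\ee
The projection $[\,\cdot\,]^T$ annihilates $n$, so $[e_1]^T=-\tanh\theta\,e_0$. Thus the
conditions $N_g=\hat T$ and $[e_0+e_1]^T=\ell\hat T$ force $\tanh\theta=1-\ell$, as in \eqref{q}.
Write $N_g=fT_g+Y$ with $Y$ tangent to $S$. The equations of parallel transport are
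\be\label{ode}
n(f)+\kappa(n,Y)=0,\quad \nabla^\gamma_nY+f\kappa(n,\cdot)^\sharp=0,\qquad
(f,Y)|_\Si=(\cosh\theta,\ \sinh\theta\,n).
\ee
Hence $(f,Y)$ is determined near $\Si$ by the data. Extend it to $S$ with $f>0$, and consider
\begin{gather}
\Ric_g+\tfrac12\mathcal L_{V_g}g=0\quad\text{in }M,\label{bulk}\\
g_S=\gamma,\quad K_{g|S}=\kappa,\quad fT_g+Y=\hat T,\quad V_g=0\quad\text{on }S,\label{init}\\
[g^\intercal]=[\sigma],\quad[e_0+e_1]^T=\Theta,\quad V_g=0,\quad H_g=H\quad\text{on }\cC .
\label{bdy}
\end{gather}

We recall the usual facts about this gauge, cf.\ \cite[Ch.~7]{HE}. Equation \eqref{bulk} is a
quasilinear wave system with principal part $-\frac12g^{ab}\p_a\p_b$. Conditions \eqref{init}
determine $g$ and $\p_tg$ on $S$. The constraint equations then give $\p_tV_g=0$ on $S$, and the
Bianchi identity gives
\be\label{bianchi}
\Box_gV_g+\Ric_g(V_g)=0 .
\ee

Call a smooth section \emph{flat} if it vanishes to infinite order at $t=0$. Equations
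\eqref{bulk}--\eqref{init} determine the Taylor series of $g$ along $S$. By Borel's lemma there is
a smooth $g_*$ with this series. It satisfies \eqref{bulk} and \eqref{bianchi} up to flat errors,
so $V_{g_*}$ is flat. The data are \emph{compatible} if $\Theta=\ell\hat T$ on $\Si$ with
$0<\ell<2$, and $g_*$ satisfies the other three conditions in \eqref{bdy} up to flat errors.
As in \cite[\S2.2]{AA}, these are the relations which a smooth solution forces at the corner:
if $g$ solves \eqref{ibvp}, then its push-forward by $\Phi^{-1}\circ\varphi_g$ solves
\eqref{bulk}--\eqref{bdy} near $\Si$.

Put $M_\tau=[0,\tau]\times S$, $\cC_\tau=[0,\tau]\times\Si$ and $g=g_*+u$. The first two conditions
in \eqref{bdy} involve no derivatives of $g$, and the last two are affine in its first derivatives.
We are therefore looking for a flat solution of a system
\be\label{sys}
\begin{gathered}
g^{ab}(x,u)\nabla_a\nabla_bu=F(x,u,\nabla u)\quad\text{in }M_\tau,\\
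D(x,u)=0,\qquad \sB^a(x,u)\nabla_au=G(x,u)\quad\text{on }\cC_\tau .
\end{gathered}
\ee
Here $u$ is a section of a vector bundle $E$ with a fixed metric and connection, and $D$ and $G$
take values in vector bundles over $\cC$. The coefficients are smooth for small $u$, and
$F(x,0,0)$, $D(x,0)$, $G(x,0)$ are flat. For the conformal class one may take the component
$g^\intercal/\tr_{\sigma_0}g^\intercal-\sigma/\tr_{\sigma_0}\sigma$ of $D$, which is trace-free
with respect to a fixed reference metric $\sigma_0$ on $\Si$.

\subsection{The boundary symbol}
For a system \eqref{sys} put $\Pi=\p_uD(x,0)$. At $p\in\Si$, and for a complex covector $\z$, put
\[
\sB(\z)=\sB^a(p,0)\z_a,\qquad \sM(\z)=\begin{pmatrix}\Pi\\ \sB(\z)\end{pmatrix},\qquad
\z_a=\z(e_a),\qquad\z_\pm=\z_0\pm\z_1 .
\]
The null cone is $\z_+\z_-=\z_2^2+\z_3^2$. Let $r\ge2$ be the number of first order boundary
conditions.

\begin{definition}
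The system \eqref{sys} is \emph{admissible} if at each $p\in\Si$ the matrix $\sM(\z)$ is square
and, on the null cone,
\be\label{adm}
\det\sM(\z)=c_0\prod_{j=1}^r(\z_0+\mu_j\z_1),\qquad c_0\neq0,\quad\Re\mu_j>0 .
\ee
\end{definition}

\begin{proposition}\label{symbol}
For \eqref{bulk}--\eqref{bdy} one has, on the null cone,
\[
\det\sM(\z)=c_0\,\z_+^3\,Q(\z_0,\z_1),\qquad
Q(\z_0,\z_1)=q_0\z_0^2+q_1\z_0\z_1+q_2\z_1^2,\quad c_0\ne0 .
\]
In particular, the system is admissible if \eqref{pos} holds.
\end{proposition}

\begin{proof}
Under a variation $h$ of $g$ one has $e_0'=\frac12h_{00}e_0-h_{0A}e_A$ and
$e_1'=h_{01}e_0-\frac12h_{11}e_1-h_{1A}e_A$. Since $[e_1]^T=-ve_0$,
\be\label{theta}
[e_0'+e_1']^T=\tfrac12(h_{00}+2h_{01}+vh_{11})e_0-(h_{0A}+h_{1A})e_A .
\ee
So $\Pi$ is onto, and its kernel is given by $h_{AB}=\omega\delta_{AB}$, $h_{1A}=-h_{0A}$ and
$2h_{01}=-h_{00}-vh_{11}$. It suffices to find the determinant of $\sB(\z)$ on this kernel. We use
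the coordinates $\eta=h_{00}-h_{11}$, $\omega$, $h_{11}$, $h_{02}$, $h_{03}$, and write
$J=\z_Ah_{0A}$.

The symbol of $-V_g$ is $W_b=\z^ah_{ab}-\frac12\z_b\tr h$, that is,
\begin{align*}
W_A&=-\z_+h_{0A}+\tfrac12\z_A\eta,\\
W_1&=\tfrac12\z_+\eta-\z_1\omega+(\z_1+\tfrac{1+v}2\z_0)h_{11}-J,\\
-W_0-W_1&=\z_+\omega+\tfrac{1-v}2\z_-h_{11}.
\end{align*}
The second fundamental form along a unit normal $e_k$ has symbol
$\frac12(\z_kh_{ij}-\z_ih_{kj}-\z_jh_{ki})$. Hence the mean curvatures of $\Si_t$ along $e_0$ and
$e_1$ have symbols $\z_0\omega-J$ and $\z_1\omega+J$, and that of $\cC$ has symbol
$\frac12\z_1h_{11}-W_1$. By \eqref{angle}, the symbol of $H_g$, modulo $W_1$, is
\[
a(\z_0\omega-J)+c(\z_1\omega+J)-\tfrac b2\z_1h_{11},
\]
where $a=\alpha\cosh\theta$, $b=\alpha+\beta+1$ and $c=1+\alpha+\alpha\sinh\theta$. Note that
$c-a=m$.

By continuity we may assume $\z_+\ne0$. Eliminating $h_{0A}$ by the rows $W_A$ produces a factor
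$\z_+^2$ and replaces $J$ by $\frac12\z_-\eta$. What remains, in the variables
$(\eta,\omega,h_{11})$, is
\be\label{three}
\begin{pmatrix}
\z_1&-\z_1&\z_1+\frac{1+v}2\z_0\\[2pt]
0&\z_+&\frac{1-v}2\z_-\\[2pt]
\frac m2\z_-&a\z_0+c\z_1&-\frac b2\z_1
\end{pmatrix}.
\ee
Adding the first column to the second turns the latter into $\z_+(0,1,\frac{a+c}2)$.
The determinant is therefore
\[
-\tfrac14\z_+\big[\,2b\z_1^2+\z_-\big((1+v)m\z_++2(1-v)c\z_1\big)\big].
\]
Since $(1-v)\cosh\theta=e^{-\theta}$, the bracket is $Q$. Under \eqref{pos},
$Q=q_0(\z_0+\mu_1\z_1)(\z_0+\mu_2\z_1)$ with $\mu_1+\mu_2>0$ and $\mu_1\mu_2>0$, so
$\Re\mu_j>0$.
\end{proof}

\section{Analysis of the linear system}

In this section and the next, \eqref{sys} is any admissible system. All sections are flat, and
may be complex.

\subsection{Norms}
For $\lambda\ge1$ let $\|u\|_k$ and $\bn{u}_k$ be the $H^k$ norms on $M_\tau$ and $\cC_\tau$ with
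respect to measures weighted by $e^{-2\lambda t}$. The second norm involves only tangential
derivatives. Put
\[
\cN_k(u)=\lambda^{1/2}\|u\|_k+\sum_{j\le k}\bn{\nabla^ju}_0,
\]
and write $\cN_k^*$ for this norm when $\lambda=1$. Integration by parts in $t$ gives
$\lambda\|u\|_0\le C\|u\|_1$, and the trace inequality gives $\bn u_0^2\le C\|u\|_0\|u\|_1$.
Together with the Sobolev inequality, these yield
\be\label{low}
\cN_{k-1}(u)\le C\lambda^{-1/2}\|u\|_k\le C\lambda^{-1}\cN_k(u),\qquad
\sup|e^{-\lambda t}u|\le C\|u\|_3 .
\ee
The constants are independent of $\lambda$, and also of $\tau$, since $u$ extends by zero to
$t<0$.

We evaluate the coefficients at a real section $w$, and write
\[
P_w=g^{ab}(x,w)\nabla_a\nabla_b,\qquad \sB_w=\sB^a(x,w)\nabla_a,\qquad
R_k(u)=\lambda^{-1/2}\big(\|P_wu\|_{k-1}+\|u\|_k\big).
\]
The vectors $e_0,e_1$ are those of $g(x,w)$. They, and $\Pi$ and $\sB_w$, are extended smoothly
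off $\cC$. Put $k_0=r+8$. Throughout we assume
\be\label{small}
\tau\le\delta,\qquad\cN^*_{k_0}(w)\le\delta,
\ee
with $\delta$ small, so that $w$ is small in $C^{r+5}$. \emph{Constants $C_k$ and $\lambda_k$ may
depend on $k$, on the system, and on a bound for $\cN^*_{k-1}(w)$, but not on $\lambda$ or $\tau$.}
In particular they are independent of $w$ when $k\le k_0$.

If $a$ is a smooth function of $(x,w)$ and $1\le i\le k-1$, then
\be\label{prod}
\begin{aligned}
\|\nabla^ia\otimes\nabla^ju\|_0&\le C_k\|u\|_k&&(i+j\le k+1),\\
\bn{\nabla^ia\otimes\nabla^ju}_0&\le C_k\cN_{k-1}(u)&&(i+j\le k).
\end{aligned}
\ee
Indeed, let $k'=\max(k-1,k_0)$. If $i\le k'-3$, then $\nabla^ia$ is bounded. Otherwise $j\le4$ and
$k\ge9$, and we put $\nabla^ia$ in $L^2$ and $e^{-\lambda t}\nabla^ju$ in $L^\infty$. The bounds on
$\nabla^ia$ come from the chain rule, in each term of which all factors but one are bounded.
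For the same reason,
\be\label{comp}
\|F(x,w,\nabla w)-F(x,0,0)\|_{k-1}\le C_k\|w\|_k,\qquad
\bn{G(x,w)-G(x,0)}_{k-1}\le C_k\cN_{k-1}(w).
\ee
By \eqref{prod}, a differential operator $L$ of order $j<k$ with fixed smooth coefficients
satisfies
\be\label{comm}
R_{k-j}(Lu)\le C_kR_k(u).
\ee
For $k\le r$ this also holds when $L$ is a product of operators whose coefficients are smooth
functions of $(x,w)$.

\subsection{Energy estimates}

\begin{lemma}\label{scalar}
Let $X=\nabla_{e_0}+\mu\nabla_{e_1}$, where $\mu$ is a fixed number with $\Re\mu>0$. For $k\ge1$
and sections $u$ of any vector bundle,
\begin{align}
\cN_k(u)&\le C_k\big(R_k(u)+\bn u_k\big),\label{Dir}\\
\cN_k(u)&\le C_k\big(R_k(u)+\cN_{k-1}(Xu)\big).\label{Som}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathsf S_{ab}=\Re(\nabla_au\cdot\overline{\nabla_bu})
-\frac12g_{ab}\,g^{cd}\nabla_cu\cdot\overline{\nabla_du}$ be the stress-energy tensor. Let $Z$ be a
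future timelike vector field equal to $e_0+\vartheta e_1$ on $\cC$, where $|\vartheta|<1$.
The divergence theorem for $e^{-2\lambda t}\mathsf S(Z,\cdot)$ gives, with some $c>0$,
\[
c\lambda\|u\|_1^2\le\int_{\cC_\tau}e^{-2\lambda t}\,\mathsf S(Z,e_1)+C\,\cN_1(u)R_1(u).
\]
Writing $u_a=\nabla_{e_a}u$, we have
\[
2\mathsf S(Z,e_1)=2\Re(u_0\cdot\overline{u_1})
+\vartheta\big(|u_0|^2+|u_1|^2-|u_2|^2-|u_3|^2\big).
\]
For $\vartheta=-\frac12$ this form is negative definite on the subspace $u_0=u_2=u_3=0$. For small
$\vartheta>0$ it is negative definite on the subspace $u_0+\mu u_1=0$. Hence $\mathsf S(Z,e_1)$ is
at most $-c|\nabla u|^2+C(|u_0|^2+|u_2|^2+|u_3|^2)$ in the first case, and at most
$-c|\nabla u|^2+C|Xu|^2$ in the second. This proves both estimates for $k=1$.

For $k>1$, localize to charts in which $\cC=\{x^1=0\}$, and apply the case $k=1$ to the derivatives
$\p^Iu$ with $|I|\le k-1$. By \eqref{low}, \eqref{prod} and \eqref{comm}, all commutators are
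bounded by $C_kR_k(u)$. This gives \eqref{Som}. For \eqref{Dir}, use induction on the number $I_1$
of normal derivatives. If $I_1=0$, then $\bn{\p^Iu}_1\le C\bn u_k$. If $I_1>0$, then
$\bn{\p^Iu}_1$ is bounded by terms $\cN_1(\p^{I'}u)$ with $|I'|\le k-1$ and $I_1'=I_1-1$.
\end{proof}

\begin{proposition}\label{est}
There is $\delta>0$ such that, under \eqref{small}, for all $k\ge r$ and $\lambda\ge\lambda_k$,
\be\label{apriori}
\cN_k(u)\le C_k\big(\lambda^{-1/2}\|P_wu\|_{k-1}+\bn{\Pi u}_k+\bn{\sB_wu}_{k-1}\big).
\ee
The constants $\delta$, $\lambda_k$, $C_k$ are uniform over compact families of admissible systems.
\end{proposition}

\begin{proof}
Fix $p\in\Si$. The two sides of \eqref{adm} differ by a polynomial which vanishes on the null
cone, hence by a multiple of $g^{ab}\z_a\z_b$. Cramer's rule therefore gives
\[
\prod_{j=1}^r(\z_0+\mu_j\z_1)\,\mathrm{Id}
=\sA_0(\z)\Pi+\sA_1(\z)\sB(\z)+\sA_2(\z)\,g^{ab}\z_a\z_b,
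\]
where $\sA_i$ is a matrix of homogeneous polynomials of degree $r-i$. Put
$X_j=\nabla_{e_0}+\mu_j\nabla_{e_1}$. Given $\e>0$, it follows that in a small neighborhood $U$ of
$p$, and for small $\delta$,
\be\label{point}
|X_1\cdots X_ru|\le
C\Big(|\nabla^r\Pi u|+|\nabla^{r-1}\sB_wu|+|\nabla^{r-2}P_wu|+\sum_{j<r}|\nabla^ju|\Big)
+\e|\nabla^ru|,
\ee
with $C$ independent of $\e$. Let $u$ be supported in $U$. Apply \eqref{Som} $r$ times, and then
use \eqref{point} and \eqref{low}:
\[
\cN_r(u)\le C\big(R_r(u)+\cN_0(X_1\cdots X_ru)\big)
\le C\big(R_r(u)+\cN_r(\Pi u)+\cN_{r-1}(\sB_wu)+\e\cN_r(u)\big).
\]
Fix $\e$ so that the last term can be absorbed, and apply \eqref{Dir} to $\Pi u$ and $\sB_wu$.
We obtain, for $k=r$,
\be\label{base}
\cN_k(u)\le C_k\big(R_k(u)+\bn{\Pi u}_k+\bn{\sB_wu}_{k-1}\big).
\ee
For $u$ supported away from $\cC$, this estimate is \eqref{Dir}. A partition of unity then gives it
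for all $u$. This fixes $\delta$. Since \eqref{point} survives small changes of the coefficients,
the constants are uniform over compact families.

For $k>r$, apply the case $k=r$ in boundary charts to the tangential derivatives of $u$ of order at
most $k-r$. The commutators are again bounded by $C_kR_k(u)$. Thus $\bn u_k$ is bounded by the right
side of \eqref{base}, and \eqref{Dir} yields \eqref{base} itself. Finally, the term
$\lambda^{-1/2}\|u\|_k\le\lambda^{-1}\cN_k(u)$ in $R_k(u)$ is absorbed for large $\lambda$.
\end{proof}

\subsection{Existence}
We use the following classical fact. Let $g$ be a smooth Lorentz metric on $M_\tau$ with spacelike
slices and timelike $\cC_\tau$. Then the scalar equation $\Box_g\phi=\ff$, with either $\phi=b$ or
$(e_0+e_1)\phi=b$ on $\cC_\tau$, has a flat solution for all flat $\ff$ and $b$.
See \cite[\S24.1]{Ho} and \cite[Theorem 2]{KRSW}.

\begin{proposition}\label{lin}
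After decreasing $\delta$, the problem $(P_wu,\Pi u,\sB_wu)=y$ has a unique flat solution for every
flat triple $y$.
\end{proposition}

\begin{proof}
For $0\le s\le1$ define a linear map of covectors by
\[
\Lambda_s:(\z_+,\z_-,\z_A)\mapsto(\z_+,s^2\z_-,s\z_A).
\]
It maps the null cone into itself. Let $\sB_w^s$ be the operator obtained from $\sB_w$ by composing
its symbol with $\Lambda_s$. The factors in \eqref{adm} are, up to constants, exactly the forms
$\z_++\rho\z_-$ with $|\rho|<1$; here $\rho=(1-\mu)/(1+\mu)$. Composition with $\Lambda_s$ replaces
$\rho$ by $s^2\rho$. Hence all these systems are admissible, and \eqref{apriori} holds for them
uniformly in $s$.

Fix $w$ and $k\ge r$. Let $\cX_k$ be the completion of the flat sections in the norm
$\cN_k(u)+\lambda^{-1/2}\|P_wu\|_{k-1}$. Let $\cY_k$ be the completion of the flat triples in the
norm on the right of \eqref{apriori}. The operators
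\[
\sL_s=(P_w,\Pi,\sB^s_w):\cX_k\to\cY_k
\]
are norm-continuous in $s$ and uniformly bounded below. By the method of continuity, $\sL_1$ is onto
if $\sL_0$ is.

Now $\sB^0_w=\sB_+\nabla_{e_0+e_1}$ for a bundle map $\sB_+$, and $(\Pi,\sB_+)$ is invertible by
\eqref{adm} when $\delta$ is small. In local frames in which $(\Pi,\sB_+)$ is the identity, $\sL_0$
consists of scalar Dirichlet and Sommerfeld problems, plus terms of lower order. Choose cutoffs
$\chi_i$ on $S$, supported in the domains of such frames or away from $\Si$, with $\sum\chi_i^2=1$.
For flat $y$, let $u_i$ solve the scalar problems with data $\chi_iy$. By Lemma~\ref{scalar},
$\|u_i\|_{\cX_k}\le C\|y\|_{\cY_k}$. The error $\sL_0(\sum\chi_iu_i)-y$ is of first order in the
$u_i$ in its first component, vanishes in its second, and is of order zero in its third.
By \eqref{low} its norm is at most $C\lambda^{-1}\|y\|_{\cY_k}$. For large $\lambda$, a Neumann
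series shows that $\sL_0$ is onto.

Thus a flat $y$ has a preimage under $\sL_1$ in every $\cX_k$. These preimages have the same image in
$\cX_r$, where $\sL_1$ is injective. So the solution is a limit of flat sections in every $H^k$,
and is therefore smooth and flat.
\end{proof}

\section{Well-posedness of the gauged system}

\begin{theorem}\label{wp}
An admissible system \eqref{sys} has a flat solution on some $M_\tau$, and any two flat solutions
agree near $S$. If a sequence of admissible systems converges to it in $C^\infty$, then their
solutions are eventually defined on a fixed $M_\tau$ and converge in $C^\infty(M_\tau)$.
\end{theorem}

\begin{proof}
We first make $D$ affine. Let $\Pi^{-1}$ be a smooth right inverse of $\Pi$. Extend
$\Pi^{-1}(D(x,u)-D(x,0)-\Pi u)$ from $\cC$ to a smooth map $\Xi(x,u)=O(|u|^2)$ over $M$, and take
$u+\Xi(x,u)$ as the new unknown. This preserves the form of \eqref{sys} and the symbol $\sM$.
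The condition $D=0$ becomes $\Pi u=d$, where $d=-D(x,0)$ is flat.

Put $u_0=0$, and use Proposition~\ref{lin} to define $u_{i+1}$ by
\[
P_{u_i}u_{i+1}=F(x,u_i,\nabla u_i),\qquad\Pi u_{i+1}=d,\qquad\sB_{u_i}u_{i+1}=G(x,u_i).
\]
As long as $w=u_i$ satisfies \eqref{small}, the estimates \eqref{apriori}, \eqref{comp} and
\eqref{low} give
\be\label{iter}
\cN_k(u_{i+1})\le C_k\big(\lambda^{-1}\cN_k(u_i)+\e_k\big),\qquad
\e_k=\|F(x,0,0)\|_{k-1}+\bn d_k+\bn{G(x,0)}_{k-1}.
\ee
Take first $k=k_0$ and fix $\lambda\ge\max(\lambda_k,2C_k)$. Since $\e_k\to0$ as $\tau\to0$, we can
fix $\tau\le\delta$ with $2C_k\e_ke^{\lambda\tau}\le\delta$. By induction on $i$, we have
$\cN_k(u_i)\le2C_k\e_k$, and so \eqref{small} holds for all $i$.

Next let $k>k_0$, and suppose that $\cN^*_{k-1}(u_i)$ is bounded. Then $C_k$ and $\lambda_k$ are
independent of $i$, and \eqref{iter} with a larger $\lambda$ bounds $\cN_k(u_i)$. Hence the sequence
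is bounded in $C^\infty(M_\tau)$.

Suppose that one step of the iteration takes $w$ to $u$ and $w'$ to $u'$, and that all four sections
satisfy \eqref{small}. They are then bounded in $C^{r+1}$. Subtracting the two systems and applying
\eqref{apriori} and \eqref{low}, we find
\[
\cN_r(u-u')\le C\lambda^{-1}\cN_r(w-w').
\]
Take $\lambda\ge2C$. It follows that the $u_i$ converge, necessarily in $C^\infty$, to a flat
solution, and that this is the only solution satisfying \eqref{small}. Every flat solution satisfies
\eqref{small} once $\tau$ is small, which proves uniqueness.

For a convergent sequence of systems, $\tau$ and all the bounds above are uniform. The solutions are
thus precompact in $C^\infty(M_\tau)$. Every limit point solves the limit system and satisfies
\eqref{small}, so it is the solution just constructed.
\end{proof}

\section{Existence and geometric uniqueness for the IBVP}

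\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} By Proposition~\ref{symbol} and Theorem~\ref{wp}, the system
\eqref{bulk}--\eqref{bdy} has a solution $g=g_*+u$ on some $M_\tau$. The field $V_g$ is flat,
vanishes on $\cC$, and solves \eqref{bianchi}. So $V_g=0$, by \eqref{Dir} with $k=1$ and large
$\lambda$. Hence $\Ric_g=0$, and $\Phi$ is a wave map near $\cC$.

On $\Si$ the vector $\hat T=\cosh\theta\,T_g+\sinh\theta\,n$ is a future unit vector, tangent to
$\cC$ and orthogonal to $\Si$. It therefore equals $N_g$ on $\Si$, and by \eqref{ode} also near $\Si$.
Thus $\Phi$ is an associated gauge, and $g$ solves \eqref{ibvp}. Since $M_\tau$ is compact and $t$ has
timelike gradient, every past-inextendible causal curve in $\cT=[0,\tau)\times S$ reaches
$S\cup\cC$. This is the assertion about the domain of dependence.

\emph{Uniqueness of the metric.} Let $g'$ be a solution with an associated gauge $\varphi'$.
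By \S\ref{red}, we have $N_{g'}=fT_{g'}+Y$ near $\Si$. So $\Psi=\Phi^{-1}\circ\varphi'$ is a wave map
into $(M,\hat g)$, defined near $\Si$, with Cauchy data
\[
\Psi|_S=\mathrm{Id},\qquad\Psi_*(fT_{g'}+Y)=\hat T .
\]
These data make sense on all of $S$. The wave map equation is a semilinear wave system, so its Cauchy
problem has a unique local solution near each interior point of $S$. Hence $\Psi$ extends to a wave
map near $S$. It fixes $S$, has invertible differential there, and takes $\cC$ into $\cC$. It is
therefore a diffeomorphism between neighborhoods of $S$.

The metric $\Psi_*g'$ solves \eqref{bulk}--\eqref{bdy}. In particular it has the same Taylor series
as $g_*$, and Theorem~\ref{wp} gives $\Psi_*g'=g$ near $S$.

\emph{Uniqueness of the gauge.} Take $g'=g$ in the preceding argument. We must show that
$\Psi=\mathrm{Id}$ near $S$. Write $\Psi(x)=\exp_xu(x)$, using an auxiliary metric for which $\cC$ is
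totally geodesic. Both $\Psi$ and $\mathrm{Id}$ are wave maps with the same Cauchy data. So $u$ is
flat and solves a wave equation as in \eqref{sys}, with $F(x,0,0)=0$.

On $\cC$ we have $u_1=g(u,e_1)=0$. The condition involving $\Theta$ is a smooth relation between $u$
and $\nabla u$ which holds at $u=0$. By the mean value theorem, we may write it as a homogeneous
linear condition on $u$ with smooth coefficients, which at $\Si$ are those of its linearization at
$\mathrm{Id}$. Its symbol is found, up to sign, by putting $h_{ab}=\z_au_b+\z_bu_a$ and $u_1=0$ in
\eqref{theta}. The result is
\[
\z_+u_0\,e_0-(\z_+u_A+\z_Au_0)\,e_A,
\]
with determinant $\z_+^3$. Thus $u$ and $0$ solve the same admissible system, and $u=0$ near $S$.

\emph{Continuous dependence.} Along a convergent sequence of data, the maps $\Phi$ and the solutions
of \eqref{ode} converge. Using fixed cutoffs, we make the extensions $\hat g$ and $(f,Y)$ converge.
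Each Taylor coefficient of $g_*$ then converges. Hence the same cutoff scales can be used in Borel's
lemma for the whole sequence, and $g_*$ converges in $C^\infty$. Condition \eqref{pos} is open, so the
last statement of Theorem~\ref{wp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Put $\Psi_1=\mathrm{Id}\times\psi$. By the equivariance of $E_\gamma$, the map
$\varphi_{g_2}\circ\Psi_1$ is an associated gauge for $\Psi_1^*g_2$. So $\Psi_1^*g_2$ and $g_1$ solve
\eqref{ibvp} with the same data near $S$. The uniqueness proof above gives an isometry $\Psi_2$ from
$g_1$ to $\Psi_1^*g_2$ which fixes $S$ and equals
$(\varphi_{g_2}\circ\Psi_1)^{-1}\circ\varphi_{g_1}$ near $\Si$. Take $\Psi=\Psi_1\circ\Psi_2$.
\end{proof}

\section{Appendix}

Here we prove Theorem~\ref{non}.

\subsection{An unstable root}
Under the hypotheses of the theorem, $q_2\ne0$ and $Q(1,z)$ has a root $z$ with $\Re z>0$ and
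$z\notin(0,1]$. Indeed, $Q(1,1)=2(\alpha+\beta+1)>0$, so if $q_2<0$ there is a root $z>1$.
If $q_1<0$, then $\alpha<0$, and $\e=|\alpha|e^{-\theta}$ satisfies $\e\le m<1$. Hence $q_0\ge\e$,
$q_2>v$ and $|q_1|\le2\e v$. So $q_1^2<4q_0q_2$, and the roots are non-real with positive real part.

With principal square roots, $s_*=(z^2-1)^{-1/2}$ and $zs_*=(1-z^{-2})^{-1/2}$ both have positive
real part. Moreover $(zs_*)^2=s_*^2+1$.

\subsection{The data}
Let $\gamma$ be the Euclidean product metric on $[-1,0]\times\mathbb T^2$, where
$\mathbb T=\mathbb R/2\pi\mathbb Z$. Take $\kappa=0$, $g_R=dt_0^2+\gamma$, $E_\gamma=\mathrm{Id}$,
$\Theta=\ell\,\p_{t_0}$ and $\sigma=\gamma_\Si$. Near each component of $\Si$, the system
\eqref{bulk}--\eqref{bdy} with $H=0$ is solved by a metric $g_0$ with constant coefficients.
So the data are compatible for every flat $H$.

We work near one component. Use inertial coordinates for $g_0$ with $\p_a=e_a$, so that $x^1\le0$ on
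$M$, and $x^1=0$, $x^0=t$ on $\cC$. Suppose that $g$ solves \eqref{ibvp}. By uniqueness in the Cauchy
problem, $u=(\varphi_g^{-1})^*g-g_0$ is supported in $\{x^0\ge|x^1|\}$. Extend it by zero to
$\{x^0\le\tau,\ x^1\le0\}$. Then
\be\label{model}
\Box_{g_0}u=\ff_1,\qquad\Pi u=\ff_2,\quad\sB(\p)u=(0,H)+\ff_3\ \text{ on }\{x^1=0\}.
\ee
Here $\Pi$ and $\sB$ are as in Proposition~\ref{symbol}, and $\ff=(\ff_1,\ff_2,\ff_3)$ is a smooth
function of the $2$-jet of $u$ which vanishes to second order at $0$.

Write $\|\cdot\|_{j,t}$ for the $C^j$ norm on $\{x^0\le t\}$. Multiply $u$ and $H$ by a cutoff in $x^0$
which equals $1$ near $0$. This changes $\ff$ only where $x^0$ is bounded away from $0$. For
$\xi\in\mathbb Z^2$ put
\[
\hat u(s,\xi)=\int_{x^1=0}e^{-sx^0-i\xi_Ax^A}u .
\]

\begin{lemma}\label{nec}
Let $u$ be a $C^{52}$ solution of \eqref{model}, supported in $\{x^0\ge|x^1|\}$. Suppose that
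$\|H\|_{11,t}=O(t^\nu)$ with $\nu\ge1$. Then $\hat H(ks_*,(k,0))=O(k^{-3\nu/2})$ as $k\to\infty$.
\end{lemma}

\begin{proof}
For $\Re s\ge1$ put $\z=(s,\sqrt{s^2+|\xi|^2},i\xi)$, with $\Re\z_1>0$. Green's formula gives
\[
\widehat{\p_1u}=\z_1\hat u+\int_{x^1<0} e^{-sx^0+\z_1x^1-i\xi_Ax^A}\,\ff_1 .
\]
Suppose that $\|\ff\|_{11,t}=O(t^\rho)$; this is true for $\rho=1$. Integrating by parts in $x^0$ and
$x^A$, we get
\be\label{lap}
\sM(\z)\hat u=(0,0,\hat H)+O\big((\Re s)^{-\rho}|\z|^{-11}\big).
\ee

We claim that if $\rho\le\nu$, then $\rho$ can be replaced by $3\rho/2$. Up to a constant,
$\det\sM=\z_+^3(\z_1-z_1s)(\z_1-z_2s)$, where $z_j\neq1$ are the roots of $Q(1,\cdot)$.
By homogeneity, $|\z_+|\ge c|\z|$, which also handles a root $z_j=-1$. For $z_j\neq-1$, the identity
\[
(\z_1-z_js)(\z_1+z_js)=(1-z_j^2)s^2+|\xi|^2
\]
gives $|\z_1-z_js|\ge c|\z|^{-1}$ outside two unit discs in the $s$-plane. Thus, for each $\xi$, we have
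$|\sM^{-1}|\le C|\z|^4$ outside at most four unit discs. There \eqref{lap} gives
\[
|\hat u|\le C(\Re s)^{-\rho}|\z|^{-7}.
\]
Since $\hat u$ is entire in $s$, the maximum principle extends this bound to all $\Re s\ge10$.

Inverting the transform along $\Re s=1/t$ shows that the boundary value of $u$ is $O(t^\rho)$ in $C^3$
on $\{x^0\le t\}$. Now use \eqref{Dir} with $k=3$, $\tau=t$ and time function $x^0$; by density it applies
to $u$. With \eqref{low} it gives $\|u\|_{0,t}=O(t^\rho)$. Interpolation with the $C^{52}$ bound gives
$\|u\|_{13,t}=O(t^{3\rho/4})$. As $\ff$ is quadratic, the claim follows.

Hence \eqref{lap} holds with $\rho=3\nu/2$. At $s=ks_*$, $\xi=(k,0)$, we have $\z_1=zs$, and so
$\det\sM=0$. Since $\z_1\z_+\ne0$, \eqref{three} shows that the first nine rows of $\sM$ are independent.
The last row is then a combination of them, with coefficients $O(k)$ by homogeneity. The lemma follows
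from \eqref{lap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{non}]
Let $\cF$ be the Fr\'echet space of flat functions on $[0,1]\times\mathbb T^2$. Fix a small $\e_0>0$.
Let $\cF_i$ be the set of $H\in\cF$ for which \eqref{model} has a solution on $\{x^0\le1/i\}$, supported
in $\{x^0\ge|x^1|\}$, with $C^{53}$ norm at most $\e_0$.

If \eqref{ibvp} were solvable for every flat $H$, then $\cF=\bigcup_i\cF_i$. By Baire's theorem, the
closure of some $\cF_i$ would contain a set $\{H\in\cF:\|H-H_0\|_{C^{j-1}}<\e\}$, with $H_0\in\cF$ and
$j\ge40$. The function
\[
H_1=\sum_{k\ge1}k^{-2}\,t^je^{-kt}\cos(kx^2)
\]
is a $C^{j-1}$ limit of flat functions, and $\|H_1\|_{11,t}=O(t^{j-11})$. For small $\e'>0$, the function
$H=H_0+\e'H_1$ is therefore a $C^{j-1}$ limit of elements of $\cF_i$. By the Arzel\`a--Ascoli theorem,
\eqref{model} has a $C^{52}$ solution for this $H$.

Lemma~\ref{nec} now gives $\hat H(ks_*,(k,0))=O(k^{-3(j-11)/2})$. On the other hand, $\hat H_0$ decays
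faster than any power of $k$ at these points, while
\[
\hat H_1(ks_*,(k,0))=2\pi^2j!\,(1+s_*)^{-j-1}k^{-j-3}+O(e^{-ck}).
\]
Hence $j+3\ge\frac32(j-11)$, that is, $j\le39$. This is a contradiction.
\end{proof}

\end{document}
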